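\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Counterexamples with a prescribed conformal class]{Counterexamples with a prescribed conformal class to inverse problems for the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth Lorentzian metrics that have the Dirichlet-to-Neumann map of the Minkowski metric, but are not conformally flat in the region that the measurements reach. On a bounded domain in $\R^n$, $n\ge2$, with full or partial data and a measurement time shorter than twice the filling time, every $C^1$-small perturbation in a suitable ball of this region is hidden by a conformal factor close to one. On a half-space no smallness is needed: a conformal class can be hidden until its first light ray returns to the boundary, and no longer. On domains containing a straight tube we also give explicit non-conformal examples, with data omitted only near a lightlike hyperplane.
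\end{abstract}

\maketitle

\section{Introduction}
In this paper we show that boundary measurements of waves need not distinguish the Minkowski metric from metrics with a different conformal structure. We begin with bounded domains. Let $n\ge2$, let $\Omega\subset\R^n$ be bounded, connected and smooth, and put $M=[0,T]\times\overline\Omega$ and $\Sigma=(0,T)\times\p\Omega$. For a smooth Lorentzian metric $g$ with $\p_t$ and $dt$ timelike, consider
\[
\square_gu=0\ \text{ in }M,\qquad u|_\Sigma=u_0,\qquad u|_{t=0}=\p_tu|_{t=0}=0,
\]
where $\square_gu=-|g|^{-1/2}\p_a(|g|^{1/2}g^{ab}\p_bu)$. For an open $\Gamma\subset\Sigma$, the Dirichlet-to-Neumann map (DN map) is
\[
\Lambda_g^{\Gamma,\Gamma}u_0=\p_\nu u|_\Gamma,\qquad u_0\in C_0^\infty(\Gamma).
\]
We denote the Minkowski metric by $\eta$, and write $\square=\square_\eta=\p_t^2-\Delta$.

Liimatainen and Oksanen \cite{LO} proved that if a lightlike hyperplane meets the interior of $M$ and misses $\overline\Gamma$, then $\Lambda_{c\eta}^{\Gamma,\Gamma}=\Lambda_\eta^{\Gamma,\Gamma}$ for infinitely many conformal factors $c$. Their metrics have the light cones of $\eta$ and zero scalar curvature. We remove both of these restrictions and, in a range of $T$, also the gap in $\Gamma$.

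Let $\Gamma=(0,T)\times\Gamma_0$ with $\Gamma_0\subset\p\Omega$ open and nonempty, and let $\varrho(x)$ be the distance from $x$ to $\Gamma_0$ along paths in $\overline\Omega$. By finite speed of propagation, non-uniqueness is of interest only in the \emph{causal region}
\[
\mathcal D=\{(t,x):x\in\Omega,\ \varrho(x)<t<T-\varrho(x)\}.
\]
If $\Gamma_0$ is connected, every lightlike hyperplane through $\mathcal D$ meets $\Gamma$, and the examples of \cite{LO} equal $\eta$ in $\mathcal D$.

\begin{Theorem}[Full or partial data on a domain]\label{thm_domain}
Let $\Gamma=(0,T)\times\Gamma_0$, where $\Gamma_0=\p\Omega$ is allowed, and suppose that $T<2\max\varrho$. Then there are an open ball $U\Subset\mathcal D$ and a $C^1$-neighborhood $\mathcal G$ of $\eta$ with the following property. For every smooth $g\in\mathcal G$ that equals $\eta$ outside $U$, and every $\eps>0$, there is a positive $c\in C^\infty(M)$ such that
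\[
\Lambda_{cg}^{\Gamma,\Gamma}=\Lambda_\eta^{\Gamma,\Gamma},\qquad |c-1|<\eps,\qquad c=1\text{ near }\p M.
\]
In $U$, the scalar curvature of $cg$ is $c^{-1}$ times that of $g$.
\end{Theorem}

If the Weyl tensor of $g$ (the Cotton tensor when $n=2$) is nonzero, then $cg$ is not even locally conformal to $\eta$ in $\mathcal D$. The bound on $T$ cannot be increased for a ball with full data, see Lemma \ref{lem_ball} in the appendix.

Let us turn to the half-space $\Omega=\{x_n>0\}$, where we can say which conformal classes can be hidden and for how long. Let $g=\eta$ outside a compact set $\mathcal K\subset\{0<x_n<t\}$. Let $T_g\in(0,\infty]$ be the infimum of those $T$ for which some null geodesic segment with both endpoints on $[0,T]\times\p\Omega$ meets $\mathcal K$.

\begin{Theorem}[Full data on a half-space]\label{thm_half}
If $T<T_g$, then for every $\eps>0$ there is a positive $c\in C^\infty(M)$, with $|c-1|<\eps$ and $c=1$ near $\Sigma$, such that $\Lambda_{cg}^{\Sigma,\Sigma}=\Lambda_\eta^{\Sigma,\Sigma}$. If $T>T_g$, this equality fails for every positive $c\in C^\infty(M)$.
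\end{Theorem}

These two theorems use regions from which light rays do not return in time. Our third result has a different, elementary mechanism. It is set under the hypothesis of \cite{LO}, and the perturbation may be crossed by light rays running from $\Gamma$ to $\Gamma$.

\begin{Theorem}[Partial data on a tube]\label{thm_tube}
Suppose that $\Omega\cap\{x_n\in I\}=\Omega'\times I$ for an open interval $I\supset[0,T]$. Let $\Gamma\subset\Sigma$ be any open set whose closure misses $\{t=x_n\}$. Then infinitely many metrics $g$ with nonzero scalar curvature, equal to $\eta$ outside a given neighborhood of this hyperplane, satisfy $\Lambda_g^{\Gamma,\Gamma}=\Lambda_\eta^{\Gamma,\Gamma}$. If $n\ge3$ and $\Omega'$ is invariant under the rotations of the $x_1x_2$-plane, the same equality holds for infinitely many metrics that are not conformally flat near any point of the hyperplane.
\end{Theorem}

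Theorem \ref{thm_domain} does not contain the result of \cite{LO}, which has no restriction on $T$. We do not settle whether $\eta$ is determined in $\mathcal D$ when $\Omega$ is bounded, $\Gamma_0$ is small and $T$ is large.

We use the following identity from \cite[Proposition 2.1]{LO}, whose Riemannian version was exploited in \cite{DKN}. If $f>0$ and $(\square_g+q)f=0$, then
\begin{equation}\label{hidden}
\square_{cg}(f^{-1}u)=f^{-\frac{n+3}{n-1}}(\square_g+q)u,\qquad c=f^{\frac4{n-1}}.
\end{equation}
The examples of \cite{LO} have $q=0$. For Theorems \ref{thm_domain} and \ref{thm_half} we construct a real $q$, in a thin timelike layer, whose reflection cancels that of $g$ and for which a solution $f$ stays close to one. The potential oscillates in null directions tangent to the layer. It converts part of a wave into beams that run along the layer unseen, and converts them back where the reflection has to be cancelled.

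Several ingredients are classical. Waves glancing along a timelike surface underlie the counterexamples to unique continuation in \cite{AB}. Oscillating potentials act through quadratic averages, see e.g.\ \cite{DVW}, and \cite{Lon} for invisible complex ones. Our iteration follows the scheme of Nash \cite{Na}. An inversion was used to localize a Calder\'on problem in \cite{DKSU}. Theorem \ref{thm_tube} adapts the explicit solution of the wave equation on plane wave spacetimes, see \cite{GV}.

Oksanen and Sarkkinen \cite{OS} gave smooth full data counterexamples on infinite cylinders by changing the metric outside the causal region. The cloaks of transformation optics \cite{GLU} hide objects within reach of the measurements, but they are singular.

We close with some positive results. Metrics that are analytic in time are determined by local data \cite{Es}, and conformal factors are determined under curvature bounds \cite{AFO}. Compactly supported perturbations of $\eta$ are detected by full data on long time intervals \cite{ORS1}, see also \cite{ORS2}. The DN map determines the lens relation and light ray transforms \cite{SY}.

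\section{Reflection from a half-space}\label{sec_refl}
In Sections \ref{sec_refl}--\ref{sec_large} we write $z=(y,x)$, where $x=x_n$ and $y=(t,\bar y)\in\R^n$. The retarded solution operator of $P$ is $G_P$, and $G=G_\square$. All our operators are causal, and identities between them are understood on the time interval $(0,T)$. The aim of these sections is the following result.

\begin{Proposition}\label{prop_main}
Let $P$ be a real differential operator with the principal part of $\square_g$, where $dt$ is timelike for $g$, and let $P=\square$ outside a compact set $\mathcal K\subset\{x>0\}$. Suppose that no null geodesic segment in $\{0\le t\le T\}$ with endpoints in $\{x\le0\}$ meets $\mathcal K$. Let $\delta,\eps>0$. Call $F$ a source if it is smooth with bounded derivatives and supported in $\{t>0,\ x<-4\delta\}$, and let $F_0$ be a source with $(P-\square)GF_0=0$. Then there is a real smooth $q$, supported in $\{-4\delta\le x\le-\delta\}$, such that for $t<T$
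\[
G_{P+q}F=GF\ \text{ in }\{x<-4\delta\}\text{ for all sources }F,\qquad |G_{P+q}F_0-GF_0|<\eps\ \text{ everywhere}.
\]
\end{Proposition}

For $\omega=(\tau,\xi)\in\R^n$ and $\sigma\ge1$, let $A(\omega)=((\sigma+i\tau)^2+|\xi|^2)^{1/2}$ with $\re A>0$. We take $\sigma=1$ except in Section \ref{sec_large}. We also write $A$ for the operator $e^{\sigma t}A(D_y)e^{-\sigma t}$, and $B=(2A)^{-1}$. In the variable $x$, the kernel of $G$ is $Be^{-|x-x'|A}$. We have
\begin{equation}\label{A1}
\re A\,\im A=\sigma\tau,\qquad |\xi|^2+(\im A)^2-\tau^2=(\re A)^2-\sigma^2 .
\end{equation}
Hence $\re A\ge\sigma$ and $|\xi|^2\le\tau^2(1-(\re A)^{-2})+(\re A)^2$, which gives
\begin{equation}\label{A2}
|\tau|-|\xi|\ge\frac{|\tau|}{2(\re A)^2}-\re A .
\end{equation}

\begin{Lemma}\label{lem_freq}
Let $A'=A(\omega')$, let $\alpha,\beta\in\{+,-\}$, put $\zeta=(\omega'-\omega,\,i(\alpha A+\beta A'))$, and let $e\in\R^{n-1}$ be a unit vector.
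\begin{itemize}
\item[(a)] If $\alpha=\beta$, then $|\omega|+|\omega'|$ is bounded by $C|\zeta|^2$, and also by $C(|A+A'|+|(1,e)\cdot(\omega-\omega')|)^3$.
\item[(b)] If $\re A,\re A'\le\rho$ and $\theta$ is real with $|\theta|\ge C\rho^3$, then $|\zeta+\theta(1,e,0)|\ge|\theta|/(C\rho^2)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) Since $|\xi|\le|\tau|+\re A$, it suffices to bound $|\tau|+|\tau'|$. If $\tau\tau'\ge0$, then \eqref{A1} gives $|\tau|+|\tau'|\le|A+A'|^2$. Otherwise $|\tau|+|\tau'|\le|\zeta|$, and the second bound follows from \eqref{A2} and $|(1,e)\cdot(\omega-\omega')|\ge|\tau|-|\xi|+|\tau'|-|\xi'|$.

(b) Let $Q$ be the Minkowski form, and put $v=(1,e,0)$, $\pi=(\omega,\alpha\im A)$ and $\pi'=(\omega',-\beta\im A')$. By \eqref{A1}, $Q(\pi),Q(\pi')\in[0,\rho^2]$. Suppose that $|\pi'-\pi+\theta v|\le\epsilon|\theta|$ with $\epsilon<1/3$. By symmetry we may assume $|\tau|\ge|\theta|/3$. Then $Q(\pi')=Q(\pi)-2\theta Q(\pi,v)+O(\epsilon|\theta\tau|)$, while $|Q(\pi,v)|\ge|\tau|/(4\rho^2)$ by \eqref{A2}. Thus $\epsilon\ge1/(C\rho^2)$.
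\end{proof}

Suppose that $P=\square$ near $\{x\le x_0\}$. Then $G_P-G=-G\mathcal TG$, where $\mathcal T=(P-\square)-(P-\square)G_P(P-\square)$ is supported in $x>x_0$. So for $x,x'\le x_0$,
\begin{equation}\label{def_R}
(G_P-G)(x,x')=e^{-(x_0-x)A}BRB\,e^{-(x_0-x')A},\qquad R=4\p_x\p_{x'}(G_P-G)|_{x=x'=x_0}.
\end{equation}
We call $R(y,y')$ the \emph{reflection kernel} at $x_0$, and consider it on $\mathcal O=\{t<T,\ t'>0\}$. It is \emph{admissible} if it is real, belongs to $C_0^\infty(\overline{\mathcal O})$, and vanishes unless $y-y'$ is future causal.

\begin{Lemma}\label{lem_smooth}
For $P$ as in Proposition \ref{prop_main}, the kernel of $E=G_P-G$ is smooth for $x,x'<0$, and $R$ is admissible at every $x_0<0$. This also holds on a slightly larger time interval.
\end{Lemma}
\begin{proof}
By compactness the hypothesis persists on a larger interval. The wave front relation of a retarded solution operator lies in the union of the diagonal and the null geodesic relation \cite{DH}. So a singularity of $E$ at $(z,z')$, with $x,x'<0$, lies on the diagonal or on a straight light ray from $z'$ to $z$. Since $\square_zE=0$ in $x<0$, it propagates back to the diagonal. There $E=0$ by finite speed of propagation. Hence $E$ is smooth.

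Suppose that $z\in J_g^+(z')\setminus J_\eta^+(z')$ with $x,x'<0$. Moving $z$ to the past along $\p_t$, we reach a point of $\p J_g^+(z')\setminus J^+_\eta(z')$. It is joined to $z'$ by a null geodesic of $g$, which must meet $\mathcal K$. This is excluded, and the support property follows.
\end{proof}

Now add a potential $q$ supported in $x_1<x<x_0$. Put $x_+=x-x_1$, $x_-=x_0-x$ and $\mathcal T_q=q(1+Gq)^{-1}$, and define
\[
\mathfrak p_\pm f=e^{-x_\pm A}f,\qquad \mathfrak r_\pm F=\int e^{-x_\pm A}F(\cdot,x)\,dx,\qquad s_{\alpha\beta}=\mathfrak r_\alpha\mathcal T_q\mathfrak p_\beta .
\]
Let $u=G_{P+q}F$ with $F$ supported in $x\le x_1$, and let $v=BRB\,\mathfrak r_-(F-qu)$. In $x\le x_0$ we have $(1+Gq)u=GF+\mathfrak p_-v$, so $qu=\mathcal T_q(GF+\mathfrak p_-v)$. Solving for $v$ shows that the reflection kernel of $P+q$ at $x_1$ is
\begin{equation}\label{compose}
R'=-s_{++}+(\mathcal P-s_{+-}B)\,R\,(1+Bs_{--}BR)^{-1}(\mathcal P-Bs_{-+}),\qquad \mathcal P=e^{-(x_0-x_1)A}.
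\end{equation}

Write $\hat R(\omega,\omega')=\iint e^{-t-i\omega\cdot y}R(y,y')e^{t'+i\omega'\cdot y'}dy\,dy'$. For $0<h\le1$, let $\|R\|_{l,h}$ be the infimum of $\|\br{h(\omega,\omega')}^l\hat R\|_{L^2}$ over all extensions of $R|_{\mathcal O}$. We drop $h$ when $l=0$. Let $H_h^l$ be the space with norm $\|\br{hD_y}^le^{-t}f\|_{L^2}$. Causal operators that are bounded on $H_h^{0}$ and $H_h^{\pm l}$ act boundedly for $\|\cdot\|_{l,h}$ from either side.

Finally we express kernels of rank one by integrals along light rays. For a unit vector $e\in\R^{n-1}$, put
\[
\varphi=\tfrac12(t-e\cdot\bar y),\qquad t_+=\tfrac12(t+e\cdot\bar y),\qquad X=\p_t+e\cdot\nabla_{\bar y},
\]
and let $z_\perp$ denote the remaining Euclidean coordinates, $x$ among them. Then $X=\p_{t_+}$ and $\square=\p_\varphi X-\Delta_\perp$. We write $X^{-1}f(y,x)=\int_0^\infty f(y-s(1,e),x)\,ds$.

\begin{Lemma}\label{lem_chain}
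There is $\kappa_0=\kappa_0(n)$ with the following property. Let $w=p-p'\in\R^n$ satisfy $|\bar w|+\kappa_0h\le w_0\le T+2$. Then there are a basis $v_i=(1,e_i)$ of null vectors, with $1-e_i\cdot e_j\ge h/C$ for $i\ne j$, and an affine time function $\ell(y)$, with $|d\ell|\le C/h$, such that whenever $|y-p|,|y'-p'|\le h$,
\[
y-y'=\sum_{i=1}^ns_iv_i\ \text{ with }s_i>0,\qquad \Big|\ell\Big(y'+\sum_{j\le i}s_jv_j\Big)-i\Big|<\frac1{10},\quad 0\le i\le n .
\]
\end{Lemma}
\begin{proof}
Take null vectors $v_i^0=(1,e_i^0)$, with the $e_i^0$ forming a regular simplex. Let $\mathcal L$ be the product of a boost and a dilation that maps $\sum v_i^0=n\p_t$ to $w$. Then $\|\mathcal L^{-1}\|=n/(w_0-|\bar w|)\le n/(\kappa_0h)$. Let $v_i$ be the normalization of $\mathcal Lv_i^0$, and let $\ell$ be the time component of $\mathcal L^{-1}(y-p')$. The displayed claims hold for large $\kappa_0$. Also $1-e_i\cdot e_j=-Q(v_i,v_j)\ge(w_0^2-|\bar w|^2)/(Cw_0^2)$.
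\end{proof}

Let $a,b\in C_0^\infty(\R^{1+n})$ be supported in $|y-p'|\le h$ and $|y-p|\le h$, respectively. Let $\chi_i$ be cutoffs, supported in $|\ell-i|<1/4$, that equal one near the $i$-th vertices of all the above broken rays starting in $\supp a$. The change of variables $s\mapsto y'$ gives
\begin{equation}\label{chain}
bX_n^{-1}\chi_{n-1}X_{n-1}^{-1}\cdots\chi_1X_1^{-1}(af)=\frac{b(y,x)}{|\det(v_i)|}\int a(y',x)f(y',x)\,dy' .
\end{equation}

\section{Oscillating potentials}
We first show that an oscillating potential can imitate any small real self-adjoint differential operator. Let $Q$ be the symbol of $\square$. For $Q(k)\neq0$, let $F_k$ be the Taylor polynomial of degree $<N$ at $\xi=0$ of $Q(\xi+k)^{-1}+Q(\xi-k)^{-1}$.

\begin{Lemma}\label{lem_cone}
There are finitely many $k$ such that every even real polynomial of degree $<N$ is a nonnegative combination of the $F_k$, modulo multiples of $Q$. This remains true if the $k$ are slightly perturbed.
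\end{Lemma}
\begin{proof}
It suffices to show that a linear functional that kills the multiples of $Q$ and is nonnegative on all $F_k$ is zero. Such a functional has the form $F\mapsto H(\p)F(0)$, where $H$ is even and $Q(\p)H=0$, and it satisfies $H(\p)Q^{-1}\ge0$ off the light cone. Let $H_l\ne0$ be the top homogeneous part of $H$. Near the cone,
\[
H(\p)Q^{-1}=l!\,H_l(\nabla Q)\,Q^{-l-1}+O(|Q|^{-l}).
\]
As $l+1$ is odd, $H_l$ vanishes on the cone. So it is divisible by $Q$, in Minkowski coordinates. This is impossible for a nonzero harmonic polynomial.
\end{proof}

In the next lemma the coordinates $Z$ are null coordinates as above, $\hbar$ is a small parameter, and $O(\hbar^s)$ refers to all derivatives. We write $\Psi^s$ for the real operators $\sum w_\alpha(\hbar\p)^\alpha$ of bounded order with $w_\alpha=O(\hbar^s)$.

\begin{Lemma}\label{lem_local}
Let $N,s\ge1$ be integers and let $W\in\Psi^s$ be formally self-adjoint. Let $\vartheta_1,\vartheta_2,\dots=O(1)$ be real cutoffs supported in an open set $O$, with $\vartheta_1=1$ near $\supp W$ and $\vartheta_{j+1}=1$ near $\supp\vartheta_j$. Then there are a real potential $q=\sum_kq_ke^{ik\cdot Z/\hbar}$ and differential operators $J,J',J''$ such that
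\[
(\hbar^2\square+q)J=J'(\hbar^2\square+W)+\hbar^NJ''.
\]
Their coefficients are finite sums of terms $O(1)e^{ik\cdot Z/\hbar}$, and $q$, $J-1$, $J'-1$ and $J''$ are supported in $O$. The $k$ range over a fixed finite subset of a group whose nonzero elements have nonzero coordinates. Each $\hbar^{-s/2}q_k$ is a polynomial, with bounded coefficients, in the derivatives of $\hbar^{-s}w_\alpha$ and of the cutoffs.
\end{Lemma}
\begin{proof}
We compute modulo $O(\hbar^N)$. The generating frequencies will have algebraically independent coordinates, so no nonzero integer combination of them is null or has a zero coordinate. Let $G^\perp$ act on $e^{ik\cdot Z/\hbar}f$, $k\ne0$, by applying the Taylor expansion of $Q(k+\hbar D)^{-1}$ to $f$, and let it kill the mode $k=0$. Put $J_0=\sum_l(-G^\perp q)^l$, a finite sum. Then $(\hbar^2\square+q)J_0=\hbar^2\square+\mathcal W(q)$, where $\mathcal W(q)$ is the zero mode of $qJ_0$:
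\[
\mathcal W(q)=\sum(-1)^{l-1}q_{k_l}Q(k_1+\dots+k_{l-1}+\hbar D)^{-1}q_{k_{l-1}}\cdots Q(k_1+\hbar D)^{-1}q_{k_1}.
\]
The sum is over sequences with total zero and nonzero proper partial sums. Negating and reversing the sequences shows that $\mathcal W(q)$ is real and formally self-adjoint.

We construct, by induction on $j\ge s$, a potential $q$ and $S\in\Psi^s$ with
\[
\mathcal E:=\hbar^2\square+W-(1+S)^*(\hbar^2\square+\mathcal W(q))(1+S)\in\Psi^j,
\]
starting from $q=S=0$. Since $\mathcal E$ is real and self-adjoint, modulo $\Psi^{j+1}$ it is a sum of terms $\hbar^jw(\hbar D)^\alpha$ with $w$ real and $|\alpha|<N$ even. Write $w=f_+^2-f_-^2$, where $f_\pm=(w\pm\vartheta)/2$ and $\vartheta$ is the next cutoff. For each $\alpha$ and each sign, Lemma \ref{lem_cone} gives new generators $k$ and weights $c_k\ge0$ with $-\sum c_kF_k=\pm\xi^\alpha+QF'$, where $F'$ is real and even. Add to $q$ the function
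\[
2\hbar^{j/2}f_\pm\sum\sqrt{c_k}\cos(k\cdot Z/\hbar).
\]
Every generator occurs an even number of times in each term of $\mathcal W$. Hence $\mathcal W$ changes by $\hbar^jf_\pm^2(\pm\xi^\alpha+QF')(\hbar D)$ modulo $\Psi^{j+1}$. The part containing $QF'$ is removed by subtracting $\frac12\hbar^jf_\pm^2F'(\hbar D)$ from $S$. This completes the step. When $j\ge N$, take $J=J_0(1+S)$, and let $J'$ be the truncated Neumann series of $(1+S^*)^{-1}$.
\end{proof}

Next we produce integration along light rays. For a large parameter $\mu$, we say that $f$ is \emph{$\mu$-slow of size $\epsilon$} if $|\p^\alpha f|\le C_\alpha\epsilon\mu^{|\alpha|}$, locally uniformly. The lemma is local in $x$, so this is only required in a slab containing $O$.

\begin{Lemma}\label{lem_beam}
Fix integers $L\ge8$ and $\nu\ge12$, put $\lambda=\mu^L$, and let $\epsilon\le\mu^{-100(L+\nu)}$ be a fixed power of $\mu$. Let $a,b$ be real and $\mu$-slow of size $\epsilon$, with uniformly bounded supports. Let $O$ be the $d$-neighborhood of the supports, where $1/\mu\le d\le1$, and put $\mathcal N=bX^{-1}a-aX^{-1}b$. There is a real $q\in C_0^\infty(O)$ with the following properties.
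\begin{itemize}
\item[(i)] Let $f$ be $\mu$-slow of size $1$, and let $F=(\square+\mathcal N)f$ be $\mu$-slow of size $\epsilon'\ge\lambda^{-\nu/2}$ in $O$. Then there is a $\lambda\mu$-slow $\tilde f$ of size $1$ such that $(\square+q)\tilde f-F$ is $\lambda\mu$-slow of size $\epsilon'$, and outside $O$
\begin{equation}\label{beam}
\tilde f-f=-\sum_{j=\pm1}(ij\lambda)^{-1}e^{ij\lambda\varphi}V_jX^{-1}\big((a+ij\lambda b/2)f\big).
\end{equation}
Here the $V_j$ are fixed polynomials, with constant term $1$, in $D=-i\lambda^{-1}\p_\varphi$ and $Y=\lambda^{-1}t_+\Delta_\perp$.
\item[(ii)] Suppose that $a,b$ are finite sums of terms $we^{i\kappa\cdot z}$, with $w$ being $1/d$-slow of size $\epsilon$ and $|\kappa|\le C\mu$. Then $q$ is a finite sum of exponentials with $1/d$-slow amplitudes of size $\epsilon^{1/4}$. Its phases are integer combinations of those of $a$ and $b$, of $\lambda\varphi$, and of
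\begin{equation}\label{phase}
\lambda\mu k_-\varphi+\mu^2k_+t_++(\lambda\mu^3)^{1/2}k_\perp\cdot z_\perp,
\end{equation}
with $k=(k_-,k_+,k_\perp)$ as in Lemma \ref{lem_local}.
\end{itemize}
\end{Lemma}
\begin{proof}
The operators $D$ and $Y$ commute and are formally self-adjoint. For $j=\pm1$, let $\Xi_j(s,w)$ be the Taylor polynomial of degree $<\nu$ of $|s|^{-1/2}e^{-iw/s}$ at $(j,0)$. Let $\Phi_j(s,w)$ be a polynomial that agrees with $|s|^{1/2}e^{-iw/s}$ to order $\nu$ at $(j,0)$, and vanishes to order $\nu$ at $(0,0)$ and $(-j,0)$. Let $\Phi_0(s)$ be a real even polynomial that, to order $\nu$, equals $1$ at $0$ and $0$ at $\pm1$. We may take the degrees to be at most $4\nu$, and $\Phi_{-j}(s,w)=\overline{\Phi_j(-s,w)}$. Put
\[
\mathcal E_j=\Phi_j(D,Y)e^{ij\lambda\varphi},\qquad \mathcal F_j=\Xi_j(D,Y)e^{ij\lambda\varphi},\qquad \mathcal F_0=1 .
\]
A polynomial in $(D,Y)$ that vanishes to order $l$ at $(j,0)$ gains a factor $(\mu^2/\lambda)^l$ on $e^{ij\lambda\varphi}f$ when $f$ is $\mu$-slow. Moreover,
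\[
\square\,\Xi(D,Y)=i\lambda D\,\Xi(D,Y)X+\Delta_\perp(is\p_w\Xi-\Xi)(D,Y),
\]
and $is\p_w-1$ kills $|s|^{-1/2}e^{-iw/s}$. Thus, on $\mu$-slow functions of size $1$,
\[
\mathcal E_j^*\mathcal F_k\equiv\delta_{jk},\qquad \square\mathcal F_j\equiv ij\lambda\,\mathcal E_jX\quad(j=\pm1).
\]
The errors are sums of terms $e^{il\lambda\varphi}w$, with $w$ being $\mu$-slow of size $\lambda^2(\mu^2/\lambda)^{\nu-1}\le\lambda^{-\nu/2}$. Put $H_j=a+ij\lambda b/2$ and
\[
W=\sum_{j=\pm1}\big(\mathcal E_jH_j\mathcal E_0^*+\mathcal E_0\overline{H_j}\mathcal E_j^*\big),\qquad f_j=-(ij\lambda)^{-1}X^{-1}(H_jf).
\]
The operator $W$ is real and formally self-adjoint. The terms $aX^{-1}a$ and $bX^{-1}b$ cancel in $\sum_j\overline{H_j}f_j$, and this sum equals $\mathcal Nf$. Hence $f'=f+\sum_{j=\pm1}\mathcal F_jf_j$ satisfies $(\square+W)f'\equiv F$.

Now take $Z=(\lambda\varphi,\mu t_+,(\lambda\mu)^{1/2}z_\perp)$ and $\hbar=1/\mu$. Then $\square_z=\lambda\mu^3\hbar^2\square_Z$, and $e^{il\lambda\varphi}$ and the $\mu$-slow functions of size $1$ are $O(1)$ in $Z$. We have $D=\mu\,\hbar D_{Z_-}$ and $Y=t_+\mu^3\hbar^2\Delta_{Z_\perp}$. So the coefficients of $W$ in terms of $\hbar\p_Z$ are $O(\epsilon\lambda\mu^{24\nu})=O(\epsilon^{3/4})$. Apply Lemma \ref{lem_local} to $W/(\lambda\mu^3)$, with $1/d$-slow cutoffs, with $\hbar^{s+1}<\epsilon^{3/4}\le\hbar^s$, and with $N$ large. Multiply the resulting potential by $\lambda\mu^3$, and put $\tilde f=Jf'$. This gives (i). The amplitudes have size $\epsilon^{3/8}\mu^{L+4}\le\epsilon^{1/4}$. Since $Z$-derivatives preserve the form and size of the terms in (ii), the last assertion of Lemma \ref{lem_local} gives (ii).
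\end{proof}

\section{Removal of a small reflection}
The basic step is a thin layer whose reflection is close to a given kernel of rank one. In this section constants may depend on $m$, $\psi$ and $T$, and $h$ is small in terms of these.

\begin{Lemma}\label{lem_layer}
There are $m_0,\gamma>0$, depending only on $n$, such that the following holds for $m\ge m_0$. Let $\psi\in C_0^\infty(B(0,r_0))$ be real and put $d=h^{20n}$. Let $p,p'$ have times in $[-1,T+1]$ and satisfy the hypothesis of Lemma \ref{lem_chain} with $r_0h$ in place of $h$. Let
\[
K(y,y')=r\,\psi\Big(\frac{y-p}h\Big)\psi\Big(\frac{y'-p'}h\Big),\qquad r\in\R,\quad |r|\le h^{m/3}.
\]
Then in any slab of width $5d$ there is a real $q\in C_0^\infty$, supported in $|y-p|\le C(T)$, such that $\|q\|_{C^{\lfloor\gamma m\rfloor}}\le h$ and, for $0\le l\le m+1$,
\[
\|s_{++}-K\|_{l,h}\le C|r|d+h^{2m},\qquad \|s_{\alpha\beta}\|_{H_h^{\pm l}\to H_h^{\pm l}}\le d .
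\]
\end{Lemma}
\begin{proof}
\emph{Construction.} Put
\[
L=10^6n(n+1),\quad \epsilon=h^{\frac m{3n+3}},\quad \mu_1=d^{-5},\quad \lambda_i=\mu_i^L,\quad \mu_{i+1}=\lambda_i\mu_i .
\]
Take $X_i$, $\varphi_i$ and $\chi_i$ as in \eqref{chain}. Let $\chi_0(x)$ be a bump of width comparable to $d$ with integral one, and let $\chi(x)=1$ near $\supp\chi_0$. We choose all of these to be $1/d$-slow and supported in the middle fifth of the slab. Define
\begin{gather*}
a_1=\epsilon\,\psi\Big(\frac{y-p'}h\Big)\chi_0,\qquad a_{i+1}=\epsilon\,\chi_i\sin(\lambda_i\varphi_i),\\
b=(-1)^{n-1}r\epsilon^{-n}|\det(v_i)|\,\lambda_1\cdots\lambda_{n-1}\,\psi\Big(\frac{y-p}h\Big)\chi .
\end{gather*}
For large $m$ these have size $\epsilon^{1/2}$. Let $\nu_i\ge12$ be the least integer with $\lambda_i^{\nu_i/2}\ge\mu_1^{4m}$. Then $\mu_i^{\nu_i}\le\mu_1^{8m/L}\mu_i^{12}$, and the choice of $L$ gives $\mu_i^{100(L+\nu_i)}\le\epsilon^{-1/2}$ for large $m$. So Lemma \ref{lem_beam} applies with $X_i,\mu_i,\nu_i$, to the pair $(a_i,0)$ if $i<n$ and to $(a_n,b)$ if $i=n$. It gives potentials $q_i\in C_0^\infty(O_i)$, where the sets $O_i$ are disjoint and ordered by $\ell$. Put $q=\sum q_i$.

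By (ii), $q$ is a finite sum of terms $we^{ik\cdot z}$, with $w$ being $1/d$-slow of size $\epsilon^{1/8}$ and $|k|\le C\mu_{n+1}$. As $\mu_{n+1}$ is a power of $1/h$ independent of $m$, the bound on $q$ follows. Consider a nonzero sum $k$ of boundedly many of these frequencies, and the highest level $i$ whose generators do not cancel in it. By \eqref{phase},
\begin{equation}\label{nearnull}
k=\theta(1,-e_i,0)+O(|\theta|/\mu_1),\qquad |\theta|\ge\lambda_1/C .
\end{equation}

\emph{All frequencies.} Let $u=e^{t+i\omega'\cdot y-x_\beta A'}$ and $v=e^{-t-i\omega\cdot y-x_\alpha A}$. Both solve the wave equation, and $uv$ is a multiple of $e^{i\zeta\cdot z}$. We have
\[
\hat s_{\alpha\beta}=\sum_{l\ge1}(-1)^{l-1}I(q,\dots,q),\qquad I(f_1,\dots,f_l)=\int vf_lG\cdots Gf_1u\,dz .
\]
The operator $e^{-t}Ge^t$ has norm at most one on $L^2$, and $q$ is supported at distance $d$ from the faces of the slab. So for $f_j$ supported in $\bigcup O_i$,
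\[
|I(f_1,\dots,f_l)|\le Ce^{-d\re(A+A')}\prod\|f_j\|_\infty .
\]
Let $f_j=w_je^{ik_j\cdot z}$ be terms of $q$, and let $k=\sum k_j$. Translating all the $w_j$ by $z_0$ multiplies $I$ by $e^{i(\zeta+k)\cdot z_0}$. Differentiation in $z_0$ therefore gives
\[
|I|\le C_{N,l}\,\epsilon^{1/8}e^{-d\re(A+A')}\br{d(\zeta+k)}^{-2N}.
\]
Suppose $k\ne0$. If $\re(A+A')>d^{-2}$, the exponential absorbs every power of $|k|$. Otherwise \eqref{nearnull} and Lemma \ref{lem_freq}(b) give $|\zeta+k|\ge d^4|k|/C$, and then $d|\zeta|\le C|d(\zeta+k)|^2$. In all cases $|I|\le C\epsilon^{1/8}\br{d\zeta}^{-N}$. We use this for $l\le l_0$. For $l>l_0$ we translate $q$ itself, and get
\[
\br\zeta^N|I(q,\dots,q)|\le C_N(l\mu_{n+1})^N(C\epsilon^{1/8})^l .
\]
With $l_0$ large in terms of $N$, summation yields
\begin{equation}\label{high}
|\hat s_{\alpha\beta}(\omega,\omega')|\le C_N\epsilon^{1/8}\br{d\zeta}^{-N}.
\end{equation}

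\emph{Low frequencies.} Let $|\omega|,|\omega'|\le\mu_1$. Then $u_0=u$ is $\mu_1$-slow of size one in the slab. For $i<n$, let $u_i$ be the function $\tilde f$ that Lemma \ref{lem_beam} assigns to $f=u_{i-1}$. For $i=n$ the ordering of the supports gives $\mathcal N=bX_n^{-1}a_n$, and we take $f=u_{n-1}-G\mathcal Nu_{n-1}$. The last term vanishes on $\supp a_n$, so $(\square+\mathcal N)f=\square u_{n-1}$. At each step $u_i-u_{i-1}$ vanishes on the earlier sets $O_j$. By induction, $(\square+q_1+\dots+q_i)u_i$ is $\mu_{i+1}$-slow of size $\mu_1^{-4m}$. This error is supported in the slab and in the future of $\bigcup O_j$, and $u_n=u$ in the past. The $L^2$ bound on $G$ now gives
\[
\hat s_{\alpha\beta}=\int vqu_n+O(\mu_1^{-4m})=-\int\vartheta v\,\square u_n+O(\mu_1^{-4m}),
\]
where $\vartheta$ is a $1/d$-slow cutoff in the slab that equals one near $\bigcup\overline{O_i}$. The function $u_n$ is the sum of $u-G\mathcal Nu_{n-1}$, the $n$ beams \eqref{beam}, and a function supported in $\bigcup\overline{O_i}$. The last of these contributes zero since $\square v=0$. The beams contribute $O(h^\infty)$ by non-stationary phase. Hence
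\[
\hat s_{\alpha\beta}=\int v\,bF_n+O(\mu_1^{-4m}),\qquad F_i=X_i^{-1}(a_iu_{i-1}).
\]

We claim that, beyond the support of $a_i$ in the order of $\ell$ and modulo $O(h^\infty)$, the function $F_i$ is $\mu_1$-slow. This is clear for $i=1$. On $\supp a_{i+1}$, the function $u_i$ is $u$ plus the first $i$ beams. Every oscillating term of $a_{i+1}u_i$ has a phase whose $X_{i+1}$-derivative is at least $h\lambda_i/C\ge\mu_1^2$ in modulus, so its integrals across $\supp a_{i+1}$ are $O(h^\infty)$. The remaining term gives
\[
F_{i+1}=-\epsilon\lambda_i^{-1}X_{i+1}^{-1}\chi_iV^{(i)}F_i+O(h^\infty),
\]
where $V^{(i)}=(V_1+V_{-1})/2$ at level $i$. This proves the claim.

If every $V^{(i)}$ is replaced by $1$, then \eqref{chain} gives $bF_n=\chi_0Ku$. The $\chi_i$ equal one near all relevant vertices. So the other terms have the form
\[
r\lambda_1^{-j}\psi\Big(\frac{y-p}h\Big)\int\pi(y,y')\,\p^\kappa\Big[\psi\Big(\frac{y'-p'}h\Big)\chi_0u\Big](y',x)\,dy',\qquad j\ge1,\quad|\kappa|\le2j .
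\]
Here $\pi$ is a polynomial with bounded coefficients in $y-p$ and the $s_i$, so it is smooth at scale $h$. As $\mu_1^2/\lambda_1\le d$, we obtain
\begin{equation}\label{low}
\hat s_{\alpha\beta}=\hat K\int\chi_0e^{-x_\alpha A-x_\beta A'}dx+O\big(d|r|h^{2n}\br{h(\omega,\omega')}^{-N}\big)+O(\mu_1^{-4m}).
\end{equation}

\emph{Conclusion.} The integral in \eqref{low} is $1+O(d\br{(\omega,\omega')})$. So \eqref{low} gives both estimates, in Hilbert--Schmidt norm, for the part $|\omega|,|\omega'|\le\mu_1$. On the complement, Lemma \ref{lem_freq}(a) gives $d|\zeta|\ge(|\omega|+|\omega'|)^{3/10}/C$ when $\alpha=\beta$. There $\hat s_{++}$ is negligible by \eqref{high}, and so is $\hat K$. For the operator norm on the complement we use Schur's test and \eqref{high}. The part $|\omega-\omega'|>d^{-2}$ is negligible. On the rest, $\br{h\omega}$ and $\br{h\omega'}$ are comparable, and the norm is at most $C\epsilon^{1/8}d^{-n}\le d/2$ for large $m$.
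\end{proof}

For fixed $h$, the estimate obtained by translating $q$ shows that $\hat s_{\alpha\beta}$ decreases rapidly in $\zeta$. Thus $s_{++}$ is smooth and every $s_{\alpha\beta}$ is bounded on all Sobolev spaces. By \eqref{compose}, adding such a layer preserves admissibility.

\begin{Lemma}\label{lem_step}
Let $m\ge m_0$, with $m_0$ large, and let $h\le h(m)$. Let $R$ be an admissible reflection kernel, supported in $|y|,|y'|\le1/h$, with $\|R\|_0\le h^{m/2}$. Then there is a real $q\in C_0^\infty$ in the adjacent slab of width $h$, with $\|q\|_{C^{\lfloor\gamma m\rfloor}}\le h$, such that the new reflection kernel is admissible and
\[
\|R'\|_{l,h}\le C_mh^l\|R\|_{l,1}+h\|R\|_{l,h}+h^{m+1},\qquad 0\le l\le m+1 .
\]
The radius of the support increases by at most $C(T)$.
\end{Lemma}
\begin{proof}
Let $\psi$ be an even, mollified B-spline of high order. Then $\sum_{p\in\mathbb Z^n}\pi(p)\psi(\cdot-p)=\pi*\psi$ for polynomials $\pi$ of degree at most $m$. Take a real $\phi\in C_0^\infty(\{s_0-|\bar s|>\kappa\})$, with $\kappa$ large, such that $\phi*\psi$ has the moments of the Dirac mass up to order $m$. For $p,p'\in h\mathbb Z^n$, let $K_{pp'}$ be the kernel of Lemma \ref{lem_layer} with
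\[
r=\iint R(p-hs,p'+hs')\phi(s)\phi(s')\,ds\,ds' .
\]
If $\supp K_{pp'}$ meets $\mathcal O$, then $r$ depends only on $R|_{\mathcal O}$. The map $R\mapsto\sum K_{pp'}$ is local at scale $h$ and reproduces polynomials of degree at most $m$. The Bramble--Hilbert lemma, applied to an extension of $R$, gives
\[
\Big\|R-\sum K_{pp'}\Big\|_{l,h}\le C_mh^l\|R\|_{l,1}.
\]

List the terms that are nonzero on $\mathcal O$ as $K_1,\dots,K_J$. Then $J\le h^{-4n}$, $|r|\le Ch^{-n}\|R\|_0\le h^{m/3}$ and $\|K_i\|_{l+1,h}\le C\|R\|_0$. By the supports of $R$ and $\phi$, each pair $p,p'$ satisfies the hypothesis of Lemma \ref{lem_layer}. Add the corresponding layers in consecutive slabs of width $5d$. With $\mathcal P=e^{-5dA}$ and $R_0=R$, formula \eqref{compose} gives
\[
\|R_i-\mathcal PR_{i-1}\mathcal P+K_i\|_{l,h}\le Cdh^{-n}\|R\|_0+h^{2m}+Cd\|R_{i-1}\|_{l,h}
\]
as long as $\|R_{i-1}\|_0\le1$. Indeed, the part of $R(1+Bs_{--}BR)^{-1}$ that is nonlinear in $R$ has the form $R\mathcal YR$, with $\mathcal Y=O(d)$ on $L^2$ of the time interval. By induction, $\|R_i\|_{l,h}\le CJ(\|R\|_{l,h}+h^{2m})$, and in particular $\|R_i\|_0\le1$. Also $\|K_i-\mathcal P^iK_i\mathcal P^i\|_{l,h}\le CJdh^{-1}\|R\|_0$. Therefore
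\[
\Big\|R_J-\mathcal P^J\Big(R-\sum K_i\Big)\mathcal P^J\Big\|_{l,h}\le CJ^2dh^{-n}\|R\|_{l,h}+CJh^{2m}\le h\|R\|_{l,h}+h^{m+1}.
\]
The claim follows, since $5Jd<h$ and the operators $e^{-xA}$ are contractions.
\end{proof}

\begin{Proposition}\label{prop_small}
Given $k$, $\eps$ and $C_0$, there are $m$ and $\eps'$ with the following property. Let $P'$ have an admissible reflection kernel $R$ at $x_0$, supported in $|y|,|y'|\le C_0$, with $\|R\|_{m,1}<\eps'$. Then there is a real smooth $q$, supported in $x_0-\eps\le x\le x_0$, with $\|q\|_{C^k}<\eps$, such that $G_{P'+q}=G$ for $x,x'<x_0-\eps$.
\end{Proposition}
\begin{proof}
Increase $m_0$ so that $\gamma m_0\ge k$. Put $h_j=2^{-j^2}$ and $R_{j_0}=R$, with $j_0$ large. Say that $m\ge m_0$ is \emph{allowed} at step $j$ if
\[
2(m+1)\le j,\qquad h_j\le h(m),\qquad C_m+2\le2^j,\qquad \|R_j\|_0\le h_j^{m/2}.
\]
Apply Lemma \ref{lem_step} with $h_j$ and the largest allowed value $m_j$, to get $q_j$ and $R_{j+1}$. The supports grow only linearly in $j$, so the support hypothesis holds.

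Fix $l\ge m_0$ and put $N_j=h_{j-1}^{-l}\|R_j\|_{l,h_{j-1}}$. This is finite and dominates $\|R_j\|_{l,1}$. If $l\le m_j+1$, then $h_j(h_{j-1}/h_j)^l\le1$, and the lemma gives $N_{j+1}+1\le2^j(N_j+1)$. If this applies from step $j_1$ on, then
\begin{equation}\label{decay}
\|R_j\|_0\le h_{j-1}^lN_j\le h_{j-1}^lh_j^{-1/2}(N_{j_1}+1).
\end{equation}
The right side is at most $h_j^{l/2}$ for large $j$.

First take $l=m=m_0$, and $\eps'$ so small that $N_{j_0}\le1$. By \eqref{decay}, $m_0$ is allowed at every step, so the iteration never stops. Next, if $m_j\ge l-1$ for all large $j$, then \eqref{decay} shows that $l$ is allowed for all large $j$. Hence $m_j\to\infty$. So $q=\sum q_j$ converges in every $C^l$, and its $C^k$-norm and the width of its slab are at most $\sum_{j\ge j_0}h_j<\eps$. The solution operators converge by the energy estimate, and $\|R_j\|_0\to0$. The claim follows from \eqref{def_R}.
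\end{proof}

\section{Reduction to a small reflection}\label{sec_large}
Let $P$ be as in Proposition \ref{prop_main}. We now use potentials of large amplitude. We must control the solutions in $L^\infty$, in order to obtain a positive conformal factor.

Let $\mathcal A$ be the algebra generated by the operators $f\mapsto\int w(z,z_0)f(z-z_0)\,d\mathfrak m(z_0)$, where $w\in C_0^\infty$ and $\mathfrak m$ is a finite measure on $\{t\ge0\}$. It contains the compactly supported potentials, the compactly supported smooth causal kernels, and the operators \eqref{chain}. It is closed under commutators with constant vector fields.

Fix $k=k(n)$ large. For operators in $\mathcal A$ supported in $|x+2\delta|<\delta/2$, we write $S_\lambda\to S$ if
\begin{itemize}
\item the reflection kernels of $P+S_\lambda$ at $-3\delta$ converge to that of $P+S$ in every norm $\|\cdot\|_{m,1}$, and
\item $G_{P+S_\lambda}\to G_{P+S}$ in operator norm, from $C^k$ functions supported in $\{t\ge0,\ x\le-3\delta\}$ to $L^\infty(\{t<T\})$.
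\end{itemize}
This is convergence in a pseudometric.

\begin{Lemma}\label{lem_homog}
Let $S\in\mathcal A$ and $\mathcal C=bX_n^{-1}\chi_{n-1}\cdots X_{i+1}^{-1}\chi_i$, with $\mathcal C=b$ if $i=n$. Let $a\in C_0^\infty$ be real and supported in $\ell<i-\frac12$. If all of these are supported in $|x+2\delta|<\delta/2$, then
\[
S_\lambda:=S+\sqrt\lambda\,\big(a\cos(\lambda\varphi_i)-2\,\mathcal C\sin(\lambda\varphi_i)\big)\to S+\mathcal CX_i^{-1}a,\qquad\lambda\to\infty .
\]
\end{Lemma}
\begin{proof}
We drop the index $i$. First we replace $P$ by an operator in $\square+\mathcal A$. Let $\vartheta(x)=1$ for $x\le-\delta$ and $\vartheta(x)=0$ for $x\ge-\delta/2$. With $E$ from Lemma \ref{lem_smooth}, put $\mathcal T_0=-\square\vartheta E\vartheta\square$ and $S_0=\mathcal T_0(1-G\mathcal T_0)^{-1}$. The Neumann series is finite, since $\mathcal T_0$ vanishes unless $t-t'\ge\delta$. After a cutoff outside the time interval, $S_0\in\mathcal A$ has a smooth kernel, and $G_{\square+S_0}=G+\vartheta E\vartheta$. So $P+S_\lambda$ and $\square+S_0+S_\lambda$ have the same solution operator in $x\le-\delta$.

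We use the norms
\[
|f|_s=\int(\sigma+|\kappa|)^s\,|\widehat{e^{-\sigma t}f}(\kappa)|\,d\kappa .
\]
The operator $G$ maps $|\cdot|_{-1/2}$ to $|\cdot|_{1/2}$ with norm at most $C/\sigma$. In the opposite direction, $S_0+S_\lambda$ is bounded uniformly in $\lambda$ and $\sigma\ge1$, because $(\sigma+|\kappa|)(\sigma+|\kappa\pm\lambda d\varphi|)\ge\lambda/C$. So the Born series converges uniformly in $\lambda$ for a fixed large $\sigma$. Since $X\varphi=\p_x\varphi=0$, all its iterated commutators with $X$ and $\p_x$ are uniformly bounded too.

On $\hat R$, these commutators act as multiplication by $(1,e)\cdot(\omega-\omega')$ and $A+A'$, up to constants. By Lemma \ref{lem_freq}(a), the reflection kernels are bounded in every $C^m$. Their convergence will therefore follow from that of the solutions.

Let $F_\lambda$ be bounded in $C^k$. By finite speed of propagation we may assume that the supports lie in a fixed compact set. Passing to a subsequence, we assume $F_\lambda\to F$. Let $f_\lambda$ be the retarded solution of $(\square+S_0+S_\lambda)f_\lambda=F_\lambda$. It is bounded in $|\cdot|_{1/2}$, and so locally in $C^{1/2}$. The functions $\sqrt\lambda e^{\mp i\lambda\varphi}f_\lambda$ are bounded in $|\cdot|_{-1/2}$. Along a subsequence, $f_\lambda\to f$ locally uniformly and $\sqrt\lambda e^{\mp i\lambda\varphi}f_\lambda\to f_\pm$ as distributions. Pass to the limit in the equation, and in the equation multiplied by $\lambda^{-1/2}e^{\mp i\lambda\varphi}$. This gives
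\begin{gather*}
(\square+S_0+S)f+\tfrac12a(f_++f_-)-i\,\mathcal C(f_+-f_-)=F,\\
\pm iXf_\pm+\tfrac12af=2\lim e^{\mp i\lambda\varphi}\,\mathcal C(\sin(\lambda\varphi)f_\lambda).
\end{gather*}
If $\mathcal C$ contains an integration, the last limit is zero by the Riemann--Lebesgue lemma, as $X_{i+1}\varphi_i\ne0$. If $\mathcal C=b$, the right side is $\mp ibf$. This adds $-X^{-1}(bf)$ to both $f_\pm$, and that function vanishes on $\supp a$. In both cases $f_+-f_-=iX^{-1}(af)$ and $a(f_++f_-)=0$. So $f$ is the retarded solution for $S+\mathcal CX^{-1}a$, and we have uniform convergence in $x\le-\delta$.

It remains to treat $x\ge-\delta$. The functions $X^lS_\lambda f_\lambda$ are bounded in $|\cdot|_{-1/2}$ for $l\le k-C(n)$. The trace of $GS_\lambda f_\lambda$ on $x=-\delta$ gains in addition a factor $e^{-\delta\re A/4}$, and \eqref{A2} gives $\br\omega\le C(\re A)^3\br{(1,e)\cdot\omega}$. Hence the traces of $f_\lambda$ are bounded in $C^{k-C'(n)}$, and converge with one derivative less. If $k$ is large, the energy estimate for the Dirichlet problem for $P$ in $x\ge-\delta$ gives uniform convergence there.
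\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_main}]
Let $R$ be the reflection kernel of $P$ at $-2\delta$, and let $K=(1+RB)^{-1}R$, cut off outside the time interval. Since $R$ has a factor $e^{-\delta A}$, it is supported where $y-y'$ is uniformly timelike. So the series for $K$ is finite, and $K$ is smooth with the same support property.

Let $\chi_w(x)$ be an approximate identity at $-2\delta$, and put $S_w=\chi_wK$. The series $G_{P+S_w}=\sum_l(-G_PS_w)^lG_P$ is finite. On smooth functions of $y$, the kernel of $G_P$ is continuous in $x,x'<0$. So as $w\to0$, the operators $G_{P+S_w}:C^k\to L^\infty$ are bounded by a constant $C_*$, and the reflection kernels and the solutions converge to those for $K$ placed on the plane $x=-2\delta$. On this plane $G_P$ equals $B(1+RB)$, and the limiting solution operator equals
\[
\big(1+B(1+RB)K\big)^{-1}B(1+RB)=(1+BR)^{-1}(1+BR)B=B .
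\]
Thus the limiting reflection vanishes. Also $G_PF_0=GF_0$, so $R$, and hence $K$, kills the trace of $GF_0$. Therefore $G_{P+S_w}F_0\to GF_0$ uniformly.

The kernel $K$ is a $C^\infty$-limit of finite sums of products $b(y)a(y')$ with supports as in Lemma \ref{lem_chain}. By \eqref{chain} and the Born series estimates above, $S_w$ is a limit of finite sums of operators \eqref{chain}. Lemma \ref{lem_homog} approximates each of these by a potential plus an operator of the same kind with one integration less. After finitely many applications only a potential is left. Hence, for all $m$ and $\eps'$, there is a real $q_0\in C_0^\infty$, supported in a fixed bounded subset of $|x+2\delta|<\delta/2$, such that
\[
\|R_0\|_{m,1}<\eps',\qquad \|G_{P+q_0}\|_{C^k\to L^\infty}\le C_*+1,\qquad |G_{P+q_0}F_0-GF_0|<\eps/2 .
\]
Here $R_0$ is the reflection kernel of $P+q_0$ at $-3\delta$, and it is admissible.

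Proposition \ref{prop_small} gives $q_1$, supported in $-4\delta\le x\le-3\delta$ and as small as we wish in any given $C^{k'}$, such that $q=q_0+q_1$ has the first required property. The function $f=G_{P+q}F_0$ satisfies $f=G_{P+q_0}(F_0-q_1f)$. In $x\le-3\delta$, the operator $G_{P+q_0}$ differs from $G$ by a kernel that is bounded in $C^{k'}$, provided $m$ is large and $\eps'\le1$. For large $k'$, local energy estimates therefore bound $f$ in $C^k$ there, independently of $q_0$. So we can make $(C_*+1)\|q_1f\|_{C^k}<\eps/2$, which gives the second property.
\end{proof}

\section{Construction of counterexamples}
We return to the notation $z=(t,x)$ with $x\in\R^n$.

\begin{proof}[Proof of Theorem \ref{thm_half}]
Let $T<T_g$. By compactness there is a small $\delta>0$ such that no null geodesic segment with endpoints in $\{x_n\le\delta,\ -\delta\le t\le T+\delta\}$ meets $\mathcal K$. Take smooth functions $\theta$ and $\vartheta$ that rise from $0$ to $1$ inside $(-\delta/2,-\delta/4)$ and $(-\delta/4,0)$, respectively. Put $F_0=\square\big(\vartheta(x_n)\theta(t-x_n)\big)$. Then $F_0$ is supported in $\{x_n<0,\ t>-\delta\}$, and $GF_0=1$ near $\mathcal K$.

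After a translation, Proposition \ref{prop_main} applies to $P=\square_g$ on the interval $(-\delta,T+\delta)$. It gives $q$ supported in $\delta/8<x_n<\delta/4$. The function
\[
f=1+G_{P+q}F_0-GF_0
\]
is close to $1$, and equals $1$ near $\Sigma$. In $M$ it satisfies $(\square_g+q)f=q\,(1-\theta(t-x_n))=0$. Put $c=f^{4/(n-1)}$.

The Minkowski solution with boundary value $u_0$ extends smoothly across $\Sigma$. So it equals $GF$ in $M$, for a source $F$ supported in $\{x_n\le0,\ t>0\}$. By \eqref{hidden}, $f^{-1}G_{P+q}F$ solves the wave equation for $cg$. It vanishes near $t=0$ and equals $GF$ near $\Sigma$. Hence the DN maps agree.

If $T>T_g$, some null geodesic of $cg$ leaves $\Sigma$ transversally and returns to $\Sigma$ transversally. Near the two corresponding covectors, $\Lambda_{cg}$ is an elliptic Fourier integral operator associated with the lens relation \cite{SY}. So it carries a singularity from the first endpoint to the second. The map $\Lambda_\eta=\pm A$ is microlocally a pseudodifferential operator at the first covector, and does not do this.
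\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_domain}]
The set $\{\varrho>T/2\}$ has a boundary point in $\Omega$. Near it we find $x_*$ with $\varrho(x_*)=T/2+r$, $r>0$ and $B(x_*,10r)\subset\Omega$. Translate, dilate and rotate so that $(T/2,x_*)=0$, $r=1$, and a shortest path from $x_*$ to $\overline{\Gamma_0}$ starts along the positive $x_n$-axis. The time interval is now $|t|\le T/2$, with $T/2\ge9$. For $|x|<10$ we have $T/2-\varrho(x)\le|x|-1$, with equality on that half-axis. So in this ball $\mathcal D$ lies in $\{|x|-|t|>1\}$, and it contains the points $(0,se_n)$ with $1<s<10$.

Let $\varpi=(|x|^2-t^2)^{-1}$, and let $\iota(z)=\varpi z$ on $\{|x|>|t|\}$. This involution satisfies $\iota^*\eta=\varpi^2\eta$, preserves the time orientation, and replaces $|x|\pm t$ by $1/(|x|\mp t)$. It maps $\mathcal W=\{|x|-|t|>4/5\}$ into the double cone $\mathbb D=\{|x|+|t|<5/4\}$. The image contains $\mathbb D\cap\{x_n\ge0.7\}$, and the preimage of this set lies in $|x|<7$.

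Choose $a<1$ so close to $1$ that
\[
\mathcal B=\iota\big(\{|x|+|t|\le1,\ x_n\ge a\}\big)
\]
lies within distance $1/100$ of $(0,e_n)$. Fix $a'\in(a,1)$, and choose a ball $U\Subset\mathcal D$ close to $(0,e_n)$ with $\iota(U)\Subset\{x_n>a'\}$.

Define the Kelvin transform $u^*=\varpi^{(n-1)/2}u\circ\iota$, and define $P$ by $Pu^*=\varpi^2(\square_gu)^*$. Outside $\iota(\overline U)$ we have $P=\square$, and we extend $P$ by $\square$. A light ray that travels from $x_n=a'$ to $\iota(\overline U)$ within $|t|\le2$ has $dx_n/dt$ bounded below. It cannot turn back if $g$ is $C^1$-close to $\eta$. So Proposition \ref{prop_main} applies on $|t|\le2$. It gives $q$, supported in $a<x_n<a'$, with $G_{P+q}=G$ in $x_n<a$. The source $F_0$ is specified below. Put $\tilde q=(\varpi^{-2}q)\circ\iota$ on $\mathcal W$.

Let $u$ solve $\square u=0$ in $\mathcal W\cap\{|x|<9\}$ and vanish for $t+|x|<s$, where $4/5<s\le1$. Take $\vartheta(x_n)$ supported in $x_n>0.7$ and equal to one near $x_n\ge a$. In $\mathbb D$, the function $F=\square(\vartheta u^*)$ is supported in $x_n<a$ and vanishes near the past boundary. So $GF=\vartheta u^*$ in $\mathbb D$. Here and below, $F$ may be cut off arbitrarily near the future boundary, by causality. Define $w$ by $w^*=G_{P+q}F-GF$. Then
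\begin{equation}\label{local}
(\square_g+\tilde q)(u+w)=0,\qquad \supp w\subset\iota(\mathbb D\cap\{x_n\ge a\})\cap\{t+|x|\ge s\}.
\end{equation}

First apply this to $u=\theta(t+x_n)$, where $\theta$ rises from $0$ to $1$ inside $(0.85,0.9)$. Let $F_0$ be the corresponding $F$, cut off in $t+|x|>1.2$, and let $w_0$ be the resulting $w$. Since $u=1$ near $\mathcal B\supset U$, we have $(P-\square)GF_0=0$. So we may assume that $w_0$ is uniformly small. Let $\chi$ be a cutoff that equals one near $\mathcal B$ and is supported close to it. By \eqref{local}, the function $f=1+\chi w_0$ solves $(\square_g+\tilde q)f=0$ near $\{|x|-|t|\ge1\}$. Put $c=f^{4/(n-1)}$. In $U$ we have $\square_gf=0$, and the conformal transformation law gives the claim on the scalar curvature.

Now let $u$ be the Minkowski solution with boundary value $u_0\in C_0^\infty(\Gamma)$. In $|x|<10$ it vanishes for $t+|x|<1$, so \eqref{local} holds with $s=1$. Let $M_-=\{t+\varrho(x)<T/2\}\subset M$. In $|x|<10$ this set lies in $\{|x|-t>1\}$. Hence $w$ extends by zero to a smooth function on $M_-$. By \eqref{hidden}, $\tilde u=f^{-1}(u+w)$ solves $\square_{cg}\tilde u=0$ in $M_-$. It equals $u$ near the lateral and initial boundaries.

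No future directed causal curve of $cg$ enters $M_-$, since $t+\varrho$ is nondecreasing along such curves outside $U\Subset M_-$. By finite speed of propagation, $\tilde u$ is the solution for $cg$ in $M_-$. As $M_-$ is a neighborhood of $\Gamma$, the DN maps agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tube}]
Put $\varphi=(t-x_n)/2$, $t_+=(t+x_n)/2$ and $X=\p_{t_+}$. Let $\delta$ be so small that $M\cap\{|\varphi|\le\delta\}$ lies in the tube and misses $\overline\Gamma$. Take a small real $a\in C_0^\infty((-\delta,\delta))$ that is a nonzero constant near $0$ and satisfies $\int a=0$. Let $\mathcal Z=1$, or in the rotationally invariant case let $\mathcal Z=-Z^2$ with $Z=x_1\p_2-x_2\p_1$. In both cases $\mathcal Z$ commutes with the Dirichlet Laplacian of $\Omega'$.

Let $u$ and $\tilde u$ be the solutions for $\square$ and $\square+a(\varphi)\mathcal Z$ with boundary value $u_0\in C_0^\infty(\Gamma)$. By causality they agree for $\varphi\le-\delta$. In $|\varphi|\le\delta$ both vanish on $\p\Omega'$. Extend them by zero to $t<0$, and expand them in joint eigenfunctions of $-\Delta_{\Omega'}$ and $\mathcal Z$, with eigenvalues $\lambda$ and $\kappa$. A coefficient $v(\varphi,t_+)$ of $\tilde u$ satisfies $\p_\varphi v=-(\lambda+\kappa a)X^{-1}v$. Here $X^{-1}$ is a bounded Volterra operator on a bounded $t_+$-interval. Hence
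\[
v(\varphi,\cdot)=\exp\Big(-\int_{-\delta}^\varphi(\lambda+\kappa a(s))\,ds\;X^{-1}\Big)v(-\delta,\cdot).
\]
For $\varphi$ near $\delta$ this does not depend on $a$. So $u=\tilde u$ there, and then for all $\varphi\ge\delta$ by uniqueness. In particular, $u=\tilde u$ near $\Gamma$.

If $\mathcal Z=1$, put $\alpha(\varphi)=\int_{-\delta}^\varphi a$ and $f=\sum_{j\ge0}(-\alpha t_+)^j/(j!)^2$. Then $f>0$, $(\square+a)f=0$, and $f=1$ for $|\varphi|\ge\delta$. By \eqref{hidden}, $g=f^{4/(n-1)}\eta$ has the required DN map. Its scalar curvature is a nonzero multiple of $\square f=-af$.

If $\mathcal Z=-Z^2$, define $g$ by $|g|^{1/2}g^{-1}=\eta^{-1}+aZ\otimes Z$. Then $|g|^{1/2}\square_g=\square+a\mathcal Z$. Near $\varphi=0$, the metric $g$ is conformal to the product of a flat space of dimension $n-1\ge2$ and the surface $dr^2+r^2(1+ar^2)^{-1}d\theta^2$. This surface has curvature $3a(1+ar^2)^{-2}\neq0$, so the Weyl tensor of $g$ does not vanish there.
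\end{proof}

\appendix
\section{Further proofs}
The following consequence of known results shows that Theorem \ref{thm_domain_ref} fails for a ball with full data when $T>2\max\varrho$. Indeed, one can take there a metric $g$ that is conformal to $\eta$ and has nonzero scalar curvature in $U$.

\begin{Lemma}\label{lem_ball}
Let $\Omega=B(0,r)$ and $T>2r$. If $c=1$ near $\p M$ and $\Lambda_{c\eta}^{\Sigma,\Sigma}=\Lambda_\eta^{\Sigma,\Sigma}$, then the scalar curvature of $c\eta$ vanishes in $\mathcal D$.
\end{Lemma}
\begin{proof}
Write $c=f^{4/(n-1)}$ and $q=-f^{-1}\square f$, extended by zero. We must show that $q=0$ in $\mathcal D$. By \eqref{hidden}, $\square+q$ and $\square$ have the same DN map. So by \cite{SY}, the integral of $q$ vanishes over every lightlike line that misses $\{0,T\}\times\overline\Omega$.

Each $(t,x)\in\mathcal D$ lies on such a line. Indeed, the two parts of a chord through $x$ have lengths satisfying $l_-+l_+\le2r$, and $l_-$ takes every value in $[r-|x|,r+|x|]$. So we can arrange that $l_-<t$ and $l_+<T-t$. Within this open set of lines, move the chord away from the center, keeping the time of its midpoint fixed, until the line misses $M$.

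The support theorem \cite[Theorem 2.1]{St} states that if a compactly supported function integrates to zero over a connected open set of lightlike lines, one of which misses its support, then all of them miss it. Hence $q(t,x)=0$.
\end{proof}

\end{document}
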